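\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}

\begin{document}

\title{The Gieseker wall and nonsplit extensions}
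\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Chern character $\bv$ of positive rank and large discriminant on a polarized smooth complex projective surface. Coskun and Huizenga determined the Gieseker wall of $\bv$ and found curves of stable sheaves that are $S$-equivalent on it. In this paper, we give a short proof of their theorem in full generality. We deduce semistability on and outside the wall directly from the classical Bogomolov inequality, and we obtain the curves from a pair of sheaves all of whose nonsplit extensions are Gieseker stable. This removes the inductive comparison of walls, the arithmetic of Farey fractions and the wall-crossing argument of the original proof.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a smooth complex projective surface $X$, an ample divisor $H$ and a $\Q$-divisor $D$. Attached to these data is a half-plane of Bridgeland stability conditions, the $(H,D)$-slice. If $\bv\in K_{\mathrm{num}}(X)$ has positive rank, then the sheaves in the twisted Gieseker moduli space $M_{H,D}(\bv)$ are Bridgeland semistable at large volume. The outermost semicircle on which one of them is destabilized is the \emph{Gieseker wall}. Coskun and Huizenga \cite{CH} identified this wall when the discriminant of $\bv$ is large. Their answer involves an \emph{extremal character} $\bw$. Roughly, among the semistable characters whose rank and first Chern class are possible for a subsheaf, $\bw$ has the largest slope below that of $\bv$, and then the smallest discriminant (see Definition \ref{def-extremal}).

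In this paper, we give a short proof of their result.

\begin{theorem}[{\cite[Theorems 1.1, 3.2 and 6.4]{CH}}]\label{thm-main}
For $\Delta(\bv)\gg0$, the numerical wall $W(\bw,\bv)$ is the Gieseker wall of $\bv$ in the $(H,D)$-slice. Moreover, $M_{H,D}(\bv)$ contains complete curves of stable sheaves that are $S$-equivalent to one another for every stability condition on this wall.
\end{theorem}

Here and below, $\Delta(\bv)\gg 0$ means that the discriminant exceeds a constant determined by $X$, $H$, $D$, $r(\bv)$ and $c_1(\bv)$. There is no coprimality assumption and no restriction on the surface.

Let us compare the two proofs. Write $W=W(\bw,\bv)$. In both, one must exclude larger walls and then produce stable extensions
$$0\to F\to E\to Q\to 0$$
that are destabilized on $W$. In \cite{CH}, the first task relies on an estimate for walls of higher rank from \cite{CHplane,Betal}. The second task is the harder one. It is carried out by showing that $Q$ is Bridgeland \emph{stable} on $W$. This takes an induction on the rank, a case analysis with Farey fractions, and a separate argument for torsion $Q$. A general extension is then shown in turn to be Bridgeland stable just outside $W$, torsion-free, slope semistable and Gieseker stable.

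We argue in the opposite order. We take $F$ to be a single stable factor of a sheaf of character $\bw$, and prove by an argument about sheaves that \emph{every} nonsplit extension $E$ is Gieseker stable (Proposition \ref{prop-stable}). A destabilizing quotient $G$ of $E$ receives a nonzero map from $F$. If $G$ has smaller slope than $E$, extremality makes this map an isomorphism, and the extension splits. If the slopes are equal, extremality makes the map surjective away from finitely many points, which bounds $\Delta(G)$ independently of $\Delta(\bv)$. Independently, we show that every Gieseker semistable sheaf of character $\bv$ is Bridgeland semistable on and outside $W$, by cutting an arbitrary subobject into three sheaves and estimating each (Proposition \ref{prop-bound}). Semistability of $F$ and $Q$ on $W$ is then automatic, and it is all that $S$-equivalence requires. The walls of $F$ and $Q$ never have to be computed.

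Apart from foundational material, we quote two classical facts: the Bogomolov inequality and the existence of slope semistable sheaves with given rank and first Chern class. The second also follows from our method (Remark \ref{rem-existence}).

\subsection*{An application to the nef cone} As in \cite{CH}, the theorem combines with the work of Bayer and Macr\`i \cite{BM} to give the following.

\begin{corollary}[{\cite[Corollary 1.2]{CH}}]\label{cor-nef}
Suppose that $\Delta(\bv)\gg0$ and that no sheaf of character $\bv$ is strictly semistable. Then the Bayer--Macr\`i class of $W(\bw,\bv)$ lies on the boundary of $\Nef(M_{H,D}(\bv))$.
\end{corollary}

Several of our ingredients have precedents. From \cite{CH} we keep the extremal character, the condition \ref{L-gap} below, and the use of minimal discriminant to recognize a quotient as a factor of $F$ (Step 3 in the proof of Theorem 6.4 there); see also the survey \cite{Huizenga}. On $\PP^2$, for coprime rank and degree, \cite[Theorem 1.4]{CHplane} already uses a stable $F$ and shows that a general extension is stable. Elementary modifications of $Q$ also appear in that paper. For the stability of extensions of sheaves with adjacent slopes, see \cite{Ramanan} for curves and \cite[Lemma 2.1]{Yoshioka}, \cite[\S 2.3]{GollerLin} for surfaces. In these coprime settings the equal slope case does not arise. Applying the Bogomolov inequality to the Harder--Narasimhan factors of a subobject is a technique of \cite{AB}, \cite{ABCH} and \cite{LoQin}, and walls are treated as linear conditions in \cite{LiZhao}. Sun \cite{Sun} gives explicit regions in which a slope stable sheaf is Bridgeland stable.

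\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we fix notation and attach a linear function to each wall. In \S\ref{sec-sequence}, we recall the extremal character and choose $F$ and $Q$. In \S\ref{sec-bound}, we exclude walls larger than $W$. In \S\ref{sec-curves}, we prove that the extensions are stable and deduce Theorem \ref{thm-main}. In \S\ref{sec-examples}, we work out our numerical conditions in two examples.

\section{Preliminaries}\label{sec-prelim}

In this section, we set up notation for the two notions of stability and put the Bogomolov inequality in the form we need.

\subsection{Twisted Gieseker stability} General references are \cite{HL} and \cite{MW}. Put $B=D+\frac12K_X$ and $\ch^B=e^{-B}\ch$. The \emph{slope} and \emph{discriminant} of a class of positive rank are
$$\mu=\frac{H\cdot\ch_1^B}{H^2\ch_0},\qquad \Delta=\frac{\mu^2}{2}-\frac{\ch_2^B}{H^2\ch_0}.$$
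These are denoted $\overline\mu_{H,D}$ and $\overline\Delta_{H,D}$ in \cite{CH}. Torsion sheaves have slope $+\infty$. By Riemann--Roch, the reduced twisted Hilbert polynomial of a sheaf or class $E$ of positive rank is
$$p_E(m)=\frac{\chi(E(mH-D))}{r(E)}=H^2\left(\frac{(m+\mu(E))^2}{2}-\Delta(E)\right)+\chi(\OO_X)-\frac{K_X^2}{8}.$$
We order polynomials by their values for $m\gg0$. Thus $p_G\le p_E$ means that either $\mu(G)<\mu(E)$, or $\mu(G)=\mu(E)$ and $\Delta(G)\ge\Delta(E)$.

We call $E$ \emph{semistable} if it is torsion-free and $p_S\le p_E$ for all subsheaves $0\ne S\subsetneq E$, and \emph{stable} if these inequalities are strict. Using $\mu$ in place of $p$ gives the weaker notion of \emph{$\mu$-semistability}. A torsion-free sheaf has a Harder--Narasimhan filtration with semistable factors, and a semistable sheaf has a Jordan--H\"older filtration with stable factors. Stable sheaves are simple. If $F$ and $G$ are stable and $p_G\le p_F$, then any nonzero map $F\to G$ is an isomorphism. Semistable sheaves of character $\bv$ have a projective coarse moduli space $M_{H,D}(\bv)$, in which non-isomorphic stable sheaves give distinct points.

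\begin{theorem}[{\cite[Theorems 3.4.1 and 5.2.5]{HL}}]\label{thm-classical}\leavevmode
\begin{enumerate}
\item Every $\mu$-semistable sheaf has $\Delta\ge0$.
\item There are $\mu$-semistable sheaves of every positive rank and every first Chern class.
\end{enumerate}
\end{theorem}

Part (1) is the Bogomolov inequality combined with the Hodge index theorem.

\subsection{Bridgeland stability} For $\beta\in\R$, let $\cT_\beta$ consist of the coherent sheaves whose nonzero quotients all have slope $>\beta$, and let $\cF_\beta$ consist of those whose nonzero subsheaves all have slope $\le\beta$. Sheaves in $\cF_\beta$ are torsion-free, and $\Hom(\cT_\beta,\cF_\beta)=0$. Every sheaf has a unique subsheaf in $\cT_\beta$ with quotient in $\cF_\beta$. The additive function
$$d_\beta=\frac{H\cdot\ch_1^{B+\beta H}}{H^2}$$
takes the value $r(E)(\mu(E)-\beta)$ when $E$ has positive rank. If $T\in\cT_\beta$, then $d_\beta(T)\ge0$, with equality only if $T$ has finite length.

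Let $\cA_\beta\subset D^b(X)$ be the abelian category of complexes with $\mathcal H^{-1}\in\cF_\beta$, $\mathcal H^0\in\cT_\beta$ and no other cohomology. For $\alpha>0$, the slope function
$$\nu_{\beta,\alpha}=\frac{\ch_2^{B+\beta H}/H^2-\frac12\alpha^2\ch_0}{d_\beta}$$
on $\cA_\beta$ defines a Bridgeland stability condition $\sigma_{\beta,\alpha}$ \cite{Bridgeland,AB}. These conditions form the \emph{$(H,D)$-slice}. An object of $\cA_\beta$ is $\sigma_{\beta,\alpha}$-semistable if no nonzero subobject has larger $\nu_{\beta,\alpha}$. Two such objects are \emph{$S$-equivalent} if their Jordan--H\"older factors for $\sigma_{\beta,\alpha}$ agree. In positive rank,
\begin{equation}\label{eq-nu}
\nu_{\beta,\alpha}=\frac{(\mu-\beta)^2-\alpha^2-2\Delta}{2(\mu-\beta)}.
\end{equation}

The \emph{numerical wall} $W(\bw,\bv)$ is the locus where $\bw$ and $\bv$ have the same Bridgeland slope, provided this is not the whole slice. A sheaf $E$ of character $\bv$ is \emph{destabilized} on a numerical wall $W'$ if, at some point of $W'$, there is an exact sequence $0\to A\to E\to A''\to0$ of $\sigma_{\beta,\alpha}$-semistable objects of $\cA_\beta$ with $W'=W(\ch A,\bv)$. The \emph{Gieseker wall} is the largest semicircular wall in the region $\beta<\mu(\bv)$ on which some semistable sheaf of character $\bv$ is destabilized.

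\subsection{Walls and linear functions}\label{ssec-walls} For real numbers $a<b$, let $W_{a,b}$ be the semicircle $\alpha^2=(\beta-a)(b-\beta)$, and define the additive function
$$\ell_{a,b}=\frac{\ch_2^B}{H^2}-\frac{a+b}{2}\cdot\frac{H\cdot\ch_1^B}{H^2}+\frac{ab}{2}\ch_0.$$
It is nonnegative on sheaves of finite length. When $G$ has positive rank,
\begin{equation}\label{eq-ell}
\frac{\ell_{a,b}(G)}{r(G)}=\frac12(\mu(G)-a)(\mu(G)-b)-\Delta(G).
\end{equation}
Substituting the equation of $W_{a,b}$ into the definition of $\nu_{\beta,\alpha}$ gives
\begin{equation}\label{eq-nuell}
\nu_{\beta,\alpha}=\frac{a+b}{2}-\beta+\frac{\ell_{a,b}}{d_\beta}\qquad\text{for }(\beta,\alpha)\in W_{a,b}.
\end{equation}

This recovers the familiar picture of the walls \cite{Maciocia}. Let $\bv$ have positive rank and discriminant. By \eqref{eq-nuell}, each point with $\beta<\mu(\bv)$ lies on exactly one semicircle $W_{a,b}$ with $\ell_{a,b}(\bv)=0$, namely the one centered at $\beta+\nu_{\beta,\alpha}(\bv)$. These semicircles are the numerical walls for $\bv$ in this region, and $W(\bw,\bv)$ is the one for which $\ell_{a,b}(\bw)$ also vanishes. Since $(\mu(\bv)-a)(\mu(\bv)-b)=2\Delta(\bv)$, they are nested and have $b<\mu(\bv)$. Passing to a larger wall increases $b$ and decreases both $a$ and $a+b$.

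\begin{lemma}\label{lem-Bogomolov}
Let $a<b$ and $K\in\cF_b$. If either $K\in\cT_a$ or $-d_b(K)\le b-a$, then $\ell_{a,b}(K)\le0$.
\end{lemma}
\begin{proof}
Every Harder--Narasimhan factor $G$ of $K$ has slope in $[a,b]$. This is clear in the first case. In the second, all the factors have $d_b\le0$, so
$$b-\mu(G)\le-d_b(G)\le-d_b(K)\le b-a.$$
Since $\Delta(G)\ge0$, formula \eqref{eq-ell} gives $\ell_{a,b}(G)\le0$. Now sum over the factors.
\end{proof}

\section{The extremal character and the destabilizing sequence}\label{sec-sequence}

In this section, we introduce the wall $W$ and the sheaves $F$ and $Q$. From now on $r=r(\bv)>0$ and $c_1(\bv)$ are fixed, and only $\ch_2(\bv)$ varies. We abbreviate $\mu(\bv)$ and $\Delta(\bv)$ to $\mu_\bv$ and $\Delta_\bv$, and likewise for $\bw$.

\subsection{Extremal characters}

\begin{definition}[{\cite[Definition 3.1]{CH}}]\label{def-extremal}
A character $\bw$ is \emph{extremal} for $\bv$ if the following hold.
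\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} Either $0<r(\bw)<r$, or $r(\bw)=r$ and $c_1(\bv)-c_1(\bw)$ is effective.
\item\label{E2} The slope $\mu_\bw$ is the largest slope less than $\mu_\bv$ allowed by \ref{E1}.
\item\label{E3} Some semistable sheaf has character $\bw$.
\item\label{E4} The discriminant $\Delta_\bw$ is the smallest allowed by \ref{E1}--\ref{E3}.
\item\label{E5} The rank $r(\bw)$ is the largest allowed by \ref{E1}--\ref{E4}.
\end{enumerate}
\end{definition}

Extremal characters exist by Theorem \ref{thm-classical}, because $\mu$ and $\Delta$ have bounded denominators in rank at most $r$. They do not depend on $\ch_2(\bv)$. They all have the same slope and discriminant, and so define the same wall. Fix one, and put $\delta=\mu_\bv-\mu_\bw>0$. We use extremality through the following observation.

\begin{lemma}\label{lem-extremal}
Let $E$ be any coherent sheaf of character $\bv$, and let $G$ be a subquotient of $E$ of positive rank with $\mu(G)<\mu_\bv$. Then $\mu(G)\le\mu_\bw$. If $G$ is semistable, then $p_G\le p_\bw$.
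\end{lemma}
\begin{proof}
If $r(G)=r$, then $\bv-\ch G$ is the class of a torsion sheaf, so $c_1(\bv)-c_1(G)$ is effective. Hence $\ch G$ satisfies \ref{E1} in all cases. Apply \ref{E2} and \ref{E4}.
\end{proof}

\subsection{The extremal wall}\label{ssec-W} For all $a<b$, formula \eqref{eq-ell} gives
\begin{equation}\label{eq-center}
\frac{\ell_{a,b}(\bw)}{r(\bw)}-\frac{\ell_{a,b}(\bv)}{r}=\delta\left(\frac{a+b}{2}-s_W\right),\quad\text{where } s_W=\frac{\mu_\bv+\mu_\bw}{2}-\frac{\Delta_\bv-\Delta_\bw}{\delta}.
\end{equation}
So $W=W(\bw,\bv)$ has center $s_W$, and its endpoints $a_W<b_W$ satisfy
$$(\mu_\bw-a_W)(\mu_\bw-b_W)=2\Delta_\bw\ge0.$$
As $\Delta_\bv\to\infty$, we have $s_W\to-\infty$. Therefore $W$ is eventually nonempty, $a_W\to-\infty$, and $b_W\to\mu_\bw$ from the left. The following conditions thus hold for $\Delta_\bv\gg0$, and we assume them from now on.
\begin{enumerate}[label=(L\arabic*)]
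\item\label{L-wide} $b_W-a_W\ge r(\mu_\bv-b_W)$.
\item\label{L-gap} $b_W\le\mu_\bw$, and no sheaf of rank at most $r$ has slope in $(b_W,\mu_\bw)$.
\item\label{L-disc} $\Delta_\bv>r\left(\Delta_\bw+\frac12\delta^2\right)$.
\end{enumerate}

\subsection{The subsheaf and the quotient}\label{ssec-FQ} Let $F$ be a Jordan--H\"older factor of a semistable sheaf of character $\bw$. Then $F$ is stable, $p_F=p_\bw$, and $\ch F$ satisfies \ref{E1}. If $r(F)<r$, let $Q_0$ be a $\mu$-semistable sheaf of rank $r-r(F)$ and first Chern class $c_1(\bv)-c_1(F)$. Its slope exceeds $\mu_\bv$ because $\mu(F)<\mu_\bv$. If $r(F)=r$, let $Q_0=\OO_C$, where $C$ is an effective divisor of class $c_1(\bv)-c_1(F)$. We choose $F$ and $Q_0$ once, independently of $\ch_2(\bv)$.

The integer $n=\chi(F)+\chi(Q_0)-\chi(\bv)$ tends to infinity with $\Delta_\bv$. Let $Q\subset Q_0$ be any subsheaf of colength $n$. Then $\ch F+\ch Q=\bv$. Like $Q_0$, the sheaf $Q$ is either $\mu$-semistable of slope greater than $\mu_\bv$ or pure of dimension one. In both cases,
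\begin{equation}\label{eq-Q}
Q\in\cT_{\mu_\bv},\text{ and $Q$ has no nonzero subsheaf of finite length.}
\end{equation}
Finally, for $\Delta_\bv\gg0$ we have
\begin{equation}\label{eq-ext}
\ext^1(Q,F)\ge-\chi(Q,F)=n\,r(F)-\chi(Q_0,F)\ge2.
\end{equation}

\section{Excluding larger walls}\label{sec-bound}

In this section, we check Bridgeland semistability on and outside $W$ straight from its definition.

\begin{proposition}\label{prop-bound}
A semistable sheaf $E$ of character $\bv$ is $\sigma_{\beta,\alpha}$-semistable at every point on or outside $W$ with $\beta<\mu_\bv$. It is not destabilized on any wall larger than $W$.
\end{proposition}
\begin{proof}
Let $W_{a,b}$ be the numerical wall for $\bv$ through $(\beta,\alpha)$, and put $\ell=\ell_{a,b}$. This wall is at least as large as $W$, so \S\ref{ssec-walls}, \eqref{eq-center} and \ref{L-wide} give
$$\ell(\bv)=0,\qquad \ell(\bw)\le0,\qquad b_W\le b<\mu_\bv,\qquad r(\mu_\bv-b)\le b-a.$$
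We have $E\in\cT_\beta\subset\cA_\beta$. Let $A$ be a nonzero subobject of $E$ in $\cA_\beta$. The long exact sequence of cohomology sheaves shows that $A$ is a sheaf in $\cT_\beta$ and that the map of sheaves $f\colon A\to E$ has kernel in $\cF_\beta$. In particular, $A$ is torsion-free and $d_\beta(A)>0$. By \eqref{eq-nuell}, we must show that $\ell(A)\le0$.

Let $A'\subset A$ be the subsheaf with $A'\in\cT_b$ and $A/A'\in\cF_b$. Let $K$ and $I$ be the kernel and image of $f|_{A'}$. Then
$$\ell(A)=\ell(A/A')+\ell(K)+\ell(I),$$
and we claim that no term is positive.

\emph{The quotient $A/A'$} lies in $\cT_\beta\subset\cT_a$, so Lemma \ref{lem-Bogomolov} applies to it.

\emph{The kernel $K$} lies in $\cF_\beta\subset\cF_b$. Since $d_b(A')\ge0$ and $I$ is a subsheaf of the $\mu$-semistable sheaf $E$,
$$-d_b(K)\le d_b(I)\le r(\mu_\bv-b)\le b-a.$$
So Lemma \ref{lem-Bogomolov} applies to $K$ as well.

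\emph{The image $I$} is a subsheaf of $E$ lying in $\cT_b$. Hence each Harder--Narasimhan factor $G$ of $I$ has $p_G\le p_\bv$ and $\mu(G)>b\ge b_W$. If $\mu(G)=\mu_\bv$, then $\Delta(G)\ge\Delta_\bv$. Otherwise, Lemma \ref{lem-extremal} and \ref{L-gap} give $\mu(G)=\mu_\bw$ and $\Delta(G)\ge\Delta_\bw$. By \eqref{eq-ell}, the number $\ell(G)/r(G)$ is at most $\ell(\bv)/r=0$ in the first case, and at most $\ell(\bw)/r(\bw)\le0$ in the second. Thus $\ell(I)\le0$, and $E$ is $\sigma_{\beta,\alpha}$-semistable.

Finally, suppose a subobject $A$ destabilizes $E$ at a point of a semicircular wall larger than $W$. Then $\mu(A)\ne\mu_\bv$, since the wall is a semicircle. By \eqref{eq-nu}, the difference $\nu_{\beta,\alpha}(A)-\nu_{\beta,\alpha}(E)$ is a nonconstant affine function of $\alpha^2$. A small change in $\alpha$ therefore makes it positive at a point outside $W$, contrary to what we just proved.
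\end{proof}

\section{Stable extensions and orthogonal curves}\label{sec-curves}

In this section, we show that each line in the projective space of extensions of $Q$ by $F$ gives a curve in $M_{H,D}(\bv)$, and we finish the proof of the theorem.

\subsection{Stability of extensions}

\begin{proposition}\label{prop-stable}
If $0\to F\to E\to Q\to0$ does not split, then $E$ is stable.
\end{proposition}
\begin{proof}
Divide $E$ by its torsion, pass to the last Harder--Narasimhan factor, and then pass to a last Jordan--H\"older factor. None of these steps increases $p$, so we obtain an exact sequence
$$0\to S\to E\to G\to0$$
with $G$ stable and $p_G\le p_\bv$. Suppose for a contradiction that $S\ne0$. Since $G\in\cF_{\mu_\bv}$, we have $\Hom(Q,G)=0$ by \eqref{eq-Q}. Hence the composition $\phi\colon F\to E\to G$ is nonzero.

\emph{Case 1: $\mu(G)<\mu_\bv$.} Lemma \ref{lem-extremal} gives $p_G\le p_F$. Both sheaves are stable, so $\phi$ is an isomorphism. This splits the extension, a contradiction.

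\emph{Case 2: $\mu(G)=\mu_\bv$ and $\Delta(G)\ge\Delta_\bv$.} Here $d_{\mu_\bv}(S)=0$. The sheaf $S$ does not have finite length, because neither $F$ nor $Q$ has a nonzero subsheaf of finite length. So $S$ has positive rank and slope $\mu_\bv$, and $0<r(G)<r$.

We first show that the cokernel $T=E/(F+S)$ of $\phi$ has finite length. The subsheaf $F+S\subset E$ is an extension of $\phi(F)$, whose slope is at least $\mu_\bw$, by $S$, whose slope is $\mu_\bv$. Thus $\mu(F+S)>\mu_\bw$, and Lemma \ref{lem-extremal} forces $\mu(F+S)\ge\mu_\bv$. Equivalently, $d_{\mu_\bv}(T)\le0$. But $T$ is a quotient of $Q$, so it lies in $\cT_{\mu_\bv}$. Therefore $T$ has finite length.

We can now bound $\Delta(G)$. Put $N=\ker\phi$, $b=\mu_\bw$ and $a=b-(r-1)\delta$. Then $N\in\cF_b$. Since $d_b(F)=d_b(T)=0$, we have
$$-d_b(N)=d_b(G)=r(G)\delta\le b-a.$$
Lemma \ref{lem-Bogomolov} gives $\ell_{a,b}(N)\le0$, and so
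$$\ell_{a,b}(G)=\ell_{a,b}(F)-\ell_{a,b}(N)+\ell_{a,b}(T)\ge\ell_{a,b}(F).$$
By \eqref{eq-ell}, this reads $r(G)\left(\frac12r\delta^2-\Delta(G)\right)\ge-r(F)\Delta_\bw$. Hence
$$\Delta_\bv\le\Delta(G)\le\tfrac12r\delta^2+r\Delta_\bw,$$
contradicting \ref{L-disc}.
\end{proof}

\subsection{The curves}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $E$ be a nonsplit extension of $Q$ by $F$, which exists by \eqref{eq-ext}, and let $(\beta,\alpha)\in W$. By Propositions \ref{prop-stable} and \ref{prop-bound}, the sheaf $E$ is stable and $\sigma_{\beta,\alpha}$-semistable. Since $\beta<b_W\le\mu_\bw$, both $F$ and $Q$ lie in $\cT_\beta$, so $0\to F\to E\to Q\to0$ is exact in $\cA_\beta$. We have $W=W(\ch F,\bv)$ by \eqref{eq-nu}, so the three terms have the same Bridgeland slope. A subobject or quotient of a semistable object with the same slope is semistable. Thus $F$ and $Q$ are $\sigma_{\beta,\alpha}$-semistable, and $E$ is destabilized on $W$. By Proposition \ref{prop-bound}, $W$ is the Gieseker wall. The Jordan--H\"older factors of $E$ for $\sigma_{\beta,\alpha}$ are those of $F$ together with those of $Q$, so all these extensions are $S$-equivalent.

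It remains to see that they vary in moduli. By \eqref{eq-ext}, there is a line $L\subset\PP\Ext^1(Q,F)$. The universal extension
$$0\to F\boxtimes\OO_L(1)\to\cE\to Q\boxtimes\OO_L\to0$$
on $X\times L$ is a flat family of stable sheaves, and so defines a morphism $L\to M_{H,D}(\bv)$. Suppose it is constant. Then every fiber of $\cE$ is isomorphic to one simple sheaf $E$. By cohomology and base change, the direct image of $\mathcal Hom(E\boxtimes\OO_L,\cE)$ on $L$ is a line bundle $\OO_L(k)$, and evaluation is an isomorphism $E\boxtimes\OO_L(k)\cong\cE$. The first map of the universal extension is nonzero, so $k\ge1$. The second is nonzero, so $k\le0$. This is absurd, and the image of $L$ is the required curve.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nef}]
The Positivity Lemma \cite[Lemma 3.3]{BM} attaches a nef class to a family of $\sigma$-semistable objects over a proper base. This class has degree zero on an integral curve exactly when two general objects on the curve are $S$-equivalent. For $\sigma$ on $W$, it applies to a quasiuniversal family on $M_{H,D}(\bv)$ by Proposition \ref{prop-bound}. The resulting nef class has degree zero on the curves of Theorem \ref{thm-main}, so it is not ample.
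\end{proof}

We close the section with two complements.

\begin{remark}\label{rem-polystable}
The destabilizing subsheaf can also be taken to have character exactly $\bw$, as it does in \cite{CH}. In \S\ref{ssec-FQ}, use a sheaf $F=\bigoplus F_i^{n_i}$ of character $\bw$, where the $F_i$ are non-isomorphic stable sheaves with $p_{F_i}=p_\bw$. Consider the classes $e\in\Ext^1(Q,F)$ whose $n_i$ components in $\Ext^1(Q,F_i)$ are linearly independent for each $i$. As in \eqref{eq-ext}, we have $\ext^1(Q,F_i)\ge2n_i$ for $\Delta_\bv\gg0$, so there is a line $L$ consisting of such classes. Only Case 1 of Proposition \ref{prop-stable} changes. There $G\cong F_i$ for some $i$, and $\phi$ is a nonzero linear combination of the projections $F\to F_i$. Since $\phi$ extends to $E$, we get $\phi_*e=0$, contradicting independence.
\end{remark}

\begin{remark}\label{rem-existence}
Case 1 also yields a proof of Theorem \ref{thm-classical}(2). Rank one is clear. Suppose the statement is known in ranks less than $r\ge2$, and let $\mu_0$ be the slope determined by $r$ and $c_1$. Among stable sheaves of rank less than $r$ and slope less than $\mu_0$, choose $F$ with $p_F$ maximal. This is possible because denominators are bounded and $\Delta\ge0$. As in \S\ref{ssec-FQ}, there is a $\mu$-semistable sheaf $Q$ of complementary rank and first Chern class with $\Ext^1(Q,F)\ne0$. A nonsplit extension is torsion-free. If it were not $\mu$-semistable, it would have a stable quotient $G$ of rank less than $r$ and slope less than $\mu_0$. The map $F\to G$ would be nonzero, hence an isomorphism, and the extension would split.
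\end{remark}

\section{Examples}\label{sec-examples}

In this section, we illustrate conditions \ref{L-wide}--\ref{L-disc}. We take $D=0$.

\subsection{Surfaces of Picard rank one} Suppose $\Pic(X)=\Z H$ with $H$ effective, and let $c_1(\bv)=H$. Then $\bw=\ch\OO_X^{\oplus r}$, so $\delta=1/r$ and $\Delta_\bw=0$, and we may take $F=\OO_X$. When $\ch_2(\bv)<0$, we find
$$b_W=\mu_\bw,\qquad b_W-a_W=-\frac{2\ch_2(\bv)}{H^2}=\frac{2c_2(\bv)}{H^2}-1.$$
All three conditions hold as soon as $c_2(\bv)\ge H^2$, whatever the rank.

\subsection{The projective plane} Let $X=\PP^2$, $r=2$ and $c_1(\bv)=0$. Then $F=\Omega_{\PP^2}(1)$, $\delta=\frac12$ and $\Delta_\bw=\frac38$. The quotient is $Q=\OO_C(1-c_2(\bv))$ for a line $C$, and \ref{L-disc} says that $c_2(\bv)>2$. For distinct points $x,y\in C$, the surjections from $\Omega_{\PP^2}(1)$ to the ideal sheaves $I_x$ and $I_y$ give a nonsplit sequence
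$$0\to\Omega_{\PP^2}(1)\to I_x\oplus I_y\to\OO_C(-1)\to0.$$
Its middle term has $c_2=2$ and is not stable. So Proposition \ref{prop-stable} would be false if equality were allowed in \ref{L-disc}.

\end{document}
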